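\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\lam}{\ensuremath{\lambda}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Bo}{{\mathcal{B}\omega}}
\newcommand{\Hp}{{\mathcal{H}^+}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\BT}{\mathrm{BT}}
\newcommand{\FV}{\mathrm{FV}}
\newcommand{\nf}{\mathrm{nf}}
\newcommand{\bI}{\mathtt{I}}
\newcommand{\bK}{\mathtt{K}}
\newcommand{\bF}{\mathtt{F}}
\newcommand{\bP}{\mathtt{P}}
\newcommand{\bU}{\mathtt{U}}
\newcommand{\red}{\twoheadrightarrow}

\begin{document}

\title{Tuplers, streams and Sall\'e's conjecture:\\ a short proof of $\Bo=\Hp$}
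\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Intrigila, Manzonetto and Polonsky refuted a conjecture of Sall\'e by showing that Morris's observational theory $\Hp$ is the closure $\Bo$ of B\"ohm tree equality under the $\omega$-rule. We give a short proof of this theorem, in which one argument yields both inclusions. If two \lam-terms are equal in $\Hp$ after all substitutions of sufficiently large tuplers for their variables, then they have the B\"ohm trees of $XS$ and $XS'$ for some \lam-term $X$. Here $S$ and $S'$ are two fixed combinators that are equal both in $\Bo$ and in $\Hp$. The proof assumes only textbook facts on B\"ohm trees. It needs no separation theorem, no context lemma and no $\eta$-suprema, and it does not assume Hyland's characterization of $\Hp$.
\end{abstract}

\maketitle

\section*{Introduction}

When may one program be replaced by another? For the untyped \lam-calculus, Morris~\cite{Morris} proposed to identify two terms if no context gives a $\beta$-normal form to one of them and not to the other. The resulting \lam-theory is called $\Hp$. Hyland~\cite{Hyland75} described it as equality of B\"ohm trees up to $\eta$-expansions that are individually finite but may be infinite in number. Observing head normal forms instead gives the larger theory $\mathcal{H}^*$, where the expansions themselves may be infinite~\cite{Hyland76,Wadsworth}.

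Extensionality can also be imposed by a rule of inference. The \emph{$\omega$-rule} concludes $M=N$ from the equations $MZ=NZ$, with $Z$ ranging over the closed terms. Closing the theory $\cB$ of B\"ohm trees under this rule gives a theory $\Bo$, and Sall\'e conjectured that $\Bo\subsetneq\Hp$ (see the proof of \cite[Thm.~17.4.16]{Bare}). Breuvart, Manzonetto, Polonsky and Ruoppolo~\cite{BMPR} proved that $\Hp$ is closed under the $\omega$-rule, so that $\Bo\subseteq\Hp$. Intrigila, Manzonetto and Polonsky~\cite{IMP17} then proved the converse, against the conjecture. The complete proof of $\Bo=\Hp$ is in~\cite{IMP19}; see~\cite{BM} for a monograph on this area and~\cite{BDMS} for recent work on these theories.

That proof treats the two inclusions by unrelated methods. For $\Bo\subseteq\Hp$ it combines a context lemma, the characterization of $\mathcal H^*$, an analysis of the infinite $\eta$-expansions of the identity, and a B\"ohm-out lemma that brings such an expansion to the root. For $\Hp\subseteq\Bo$ it starts from Hyland's theorem, programs a combinator that computes the $\eta$-supremum of two B\"ohm trees from codes, and compares each of the two terms with that supremum.

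Our proof has three steps.
\begin{enumerate}
\item Write $M\approx N$ if $M$ and $N$ become equal in $\Hp$ whenever sufficiently large tuplers are substituted for their free variables. This relation passes from two head normal forms to their arguments, and the head normal forms differ only by a finite $\eta$-expansion (Proposition~\ref{prop:dec}).
\item We list all pairs of finite $\eta$-expansions of the identity, and store the left components in a combinator $S$ and the right components in a combinator $S'$. These are equal in $\Bo$ by the $\omega$-rule, and in $\Hp$ by continuity (Lemma~\ref{lem:SS}).
\item If $M\approx N$, we write down the common part of their B\"ohm trees, and mark each node with the address of the pair of expansions needed there. This tree is computable, so it is the tree of a term. Looking up the addresses in $S$ gives $M$, and looking them up in $S'$ gives $N$ (Proposition~\ref{prop:fact}).
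\end{enumerate}
Hence $\approx$ is contained in both theories. It contains $\Hp$ by definition, which gives $\Hp\subseteq\Bo$. Since tuplers are closed terms, the premises of the $\omega$-rule in $\Hp$ imply $Mx\approx Nx$ for a fresh variable $x$, which gives $\Bo\subseteq\Hp$.

\subsection*{Discussion}
The closest work is~\cite{IMP17,IMP19}. We owe to it the central idea of the inclusion $\Hp\subseteq\Bo$: a term reads $\eta$-expansions from a stream, and the $\omega$-rule allows the stream to be exchanged. Protecting the $n$-th entry of a stream by $n$ copies of $\Omega$, as is done there, goes back to Barendregt \cite[Lemmas~16.4.4 and~17.4.4]{Bare}. Tuplers are due to B\"ohm~\cite{Bohm}. Quantifying over all sufficiently large ones is a device of Krivine's proof of B\"ohm's theorem \cite[Ch.~5]{Krivine}, and is used for $\mathcal H^*$ in \cite[\S6.2]{BCV}. Step~(1) in effect reproves one direction of Hyland's theorem, in the form of a bisimulation as in~\cite{Lassen}.

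The savings come from three changes. We carry out step~(1) for $\approx$ rather than for $\Hp$, so the $\omega$-rule needs no separation argument of its own. We store pairs of expansions, so neither term has to lie below the other and no supremum is needed. Finally, we work with trees and appeal once and for all to the classical definability theorem for computable trees, which~\cite{IMP19} also uses. The characterization of $\cB\eta$ in~\cite{IMP19} is a separate result and is not treated here.

\subsection*{Outline}
Section~\ref{sec:prelim} states the facts that we assume. Step~(1) occupies Section~\ref{sec:tests}, and steps~(2) and~(3) occupy Section~\ref{sec:streams}. The theorem is deduced in Section~\ref{sec:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{The Lambda Calculus}
Our reference is~\cite{Bare}. Terms are taken up to $\alpha$-conversion, and $M[N/x]$ denotes substitution. We put
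\[
\bI=\lam x.x,\quad \bK=\lam xy.x,\quad \bF=\lam xy.y,\quad \Omega=(\lam x.xx)(\lam x.xx),\quad [M,N]=\lam w.wMN,
\]
with $w$ fresh, so that $[M,N]\bK=_\beta M$ and $[M,N]\bF=_\beta N$. We write $MN^{\sim n}$ for $M$ applied to $n$ copies of $N$. A term $M$ is \emph{normalizable} if it has a $\beta$-normal form $\nf(M)$. It is \emph{solvable} if it is $\beta$-convertible to a head normal form $\lam\vec x.yM_1\cdots M_m$.

\begin{fact}[{\cite[\S8.3 and \S15.1]{Bare}}]\label{fact:basic}\
\begin{enumerate}[label=(\roman*)]
\item A term is solvable exactly when its head reduction $\red_h$ terminates. If $M$ is closed and solvable, then $M\vec Z=_\beta\bI$ for some terms $\vec Z$.
\item If $M$ is unsolvable, then so are $MN$, $\lam x.M$ and $M[N/x]$.
\item Normalizability is invariant under $\beta\eta$-conversion.
\end{enumerate}
\end{fact}

\subsection{B\"ohm(-like) Trees}
A \emph{B\"ohm-like tree} is a possibly infinite tree that is either $\bot$ or of the form $\lam\vec x.yT_1\cdots T_m$, where the children $T_i$ are B\"ohm-like trees. The \emph{B\"ohm tree} $\BT(M)$ is $\bot$ if $M$ is unsolvable, and is $\lam\vec x.y\,\BT(M_1)\cdots\BT(M_m)$ if $M=_\beta\lam\vec x.yM_1\cdots M_m$. A term is normalizable exactly when its tree is finite and $\bot$-free, and we identify such trees with normal forms. We write $M=_\cB N$ for $\BT(M)=\BT(N)$. We have $\FV(\BT(M))\subseteq\FV(M)$, and
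\begin{equation}\label{eq:ghost}
v\notin\FV(\BT(M))\quad\text{implies}\quad M[Z/v]=_\cB M\ \text{ for all $Z$.}
\end{equation}
Indeed, such a substitution affects no head variable of the tree and keeps unsolvable terms unsolvable.

Write $T\sqsubseteq T'$ if $T$ is obtained from $T'$ by replacing some subtrees with $\bot$. Let $M^{(k)}$ be the term obtained from $\BT(M)$ by writing $\Omega$ for $\bot$ and for each subtree at depth $k$.

\begin{fact}[Continuity, {\cite[\S14.3]{Bare}}]\label{fact:cont}
Let $C[\,]$ be a context. If $\BT(M)\sqsubseteq\BT(N)$, then $\BT(C[M])\sqsubseteq\BT(C[N])$. Moreover, $\BT(C[M])=\sup_k\BT(C[M^{(k)}])$.
\end{fact}

In particular $=_\cB$ is a congruence. Also, if $C[M]$ is normalizable, the supremum is reached at some $k$, and then $C[N]$ is normalizable whenever $\BT(N)$ and $\BT(M)$ agree on the first $k$ levels.

A B\"ohm-like tree is \emph{computable} if some algorithm, given a position, returns the label $\lam\vec x.y$ and the number of children of the node at that position, and diverges if the node is $\bot$ or does not exist.

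\begin{fact}[Definability, {\cite[Thm.~10.1.23]{Bare}}]\label{fact:def}
Every computable B\"ohm-like tree with finitely many free variables is the B\"ohm tree of a \lam-term.
\end{fact}

By~\eqref{eq:ghost}, the term can be chosen with the same free variables as the tree.

\subsection{Lambda Theories and the Omega Rule}
A \emph{\lam-theory} is a congruence on terms that contains $=_\beta$. It is therefore closed under substitution. The relation $=_\cB$ is a \lam-theory, denoted $\cB$.

\begin{defi}\
\begin{itemize}
\item $M=_\Hp N$ holds if, for every context $C[\,]$, either both or neither of $C[M]$ and $C[N]$ are normalizable.
\item A \lam-theory \emph{satisfies the $\omega$-rule} if it equates $M$ and $N$ whenever it equates $MZ$ and $NZ$ for all closed $Z$. The terms $M$ and $N$ may be open.
\item $\Bo$ is the least \lam-theory that contains $\cB$ and satisfies the $\omega$-rule.
\end{itemize}
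\end{defi}

Both $\Hp$ and $\Bo$ are \lam-theories containing $\cB$ and $\eta$-conversion. For $\Hp$ this follows from Facts~\ref{fact:basic}(iii) and~\ref{fact:cont}. For $\Bo$, apply the $\omega$-rule to $(\lam x.Mx)Z=_\beta MZ$, where $x\notin\FV(M)$.

\section{Testing Terms with Tuplers}\label{sec:tests}

The $k$-th \emph{tupler} is $\bP_k=\lam u_1\dots u_kw.wu_1\cdots u_k$. It keeps up to $k$ arguments intact:
\begin{equation}\label{eq:tup}
\bP_kL_1\cdots L_m=_\beta\lam u_{m+1}\dots u_kw.\,wL_1\cdots L_mu_{m+1}\cdots u_k\qquad(m\le k).
\end{equation}

\begin{defi}
A \emph{test of level $\ell$} is a substitution $\theta$ that sends each variable to some $\bP_k$ with $k\ge\ell$, where $k$ may depend on the variable. We write $M\approx N$ if there is an $\ell$ such that $M\theta=_\Hp N\theta$ for all tests $\theta$ of level $\ell$.
\end{defi}

The relation $\approx$ is an equivalence that contains $\Hp$, hence also $\cB$ and $=_\beta$. Moreover, $M\approx N$ implies $Mx\approx Nx$ for every variable $x$.

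\subsection{Comparing Head Normal Forms}

\begin{lem}\label{lem:head}\
\begin{enumerate}[label=(\roman*)]
\item If $M\approx N$ and $M$ is solvable, then $N$ is solvable.
\item If $yM_1\cdots M_m\approx y'N_1\cdots N_n$, then $y=y'$, $m=n$ and $M_i\approx N_i$ for all $i$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\theta$ be any test of sufficiently high level.

(i) By~\eqref{eq:tup}, the closed term $M\theta$ is solvable, so $M\theta\,\vec Z=_\beta\bI$ for some $\vec Z$. Then $N\theta\,\vec Z$ is normalizable, and $N$ is solvable by Fact~\ref{fact:basic}(ii).

(ii) Let $\theta(y)=\bP_k$ and $\theta(y')=\bP_{k'}$. By~\eqref{eq:tup}, the term $(y\vec M)\theta\,\Omega^{\sim j}$ is solvable exactly when $j\le k-m$, and $(y'\vec N)\theta\,\Omega^{\sim j}$ is solvable exactly when $j\le k'-n$. These two terms are equal in $\Hp$, so (i) gives $k-m=k'-n$. If $y\ne y'$, we could increase $k'$ without changing $k$ and violate this equation. Hence $y=y'$ and $m=n$. Applying $(y\vec M)\theta$ and $(y\vec N)\theta$ to the arguments $\Omega^{\sim k-m}$ and $\lam u_1\dots u_k.u_i$ now gives $M_i\theta=_\Hp N_i\theta$.
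\end{proof}

Suppose that $M\approx N$ are solvable, and head-reduce them. After exchanging them if necessary, the head normal form of $M$ has no more initial abstractions than that of $N$. Name the abstracted variables $\vec x$ in the first and $\vec x,z_1,\dots,z_r$ in the second, all fresh for $M$ and $N$. Lemma~\ref{lem:head}(ii), applied to the head normal forms of $M\vec x\vec z\approx N\vec x\vec z$, shows that
\begin{equation}\label{eq:shape}
\begin{aligned}
M&\red_h\lam\vec x.\,yM_1\cdots M_m,\\
N&\red_h\lam\vec x z_1\dots z_r.\,yN_1\cdots N_mQ_1\cdots Q_r,
\end{aligned}
\qquad\text{with $M_i\approx N_i$ and $z_j\approx Q_j$.}
\end{equation}
No $z_j$ is free in $yM_1\cdots M_m$.

\subsection{The Surplus Arguments Are Finite $\eta$-Expansions}

\begin{lem}\label{lem:fv}
If $M\approx N$, then $\FV(\BT(M))=\FV(\BT(N))$.
\end{lem}

\begin{proof}
We show by induction on $d$, for all pairs $M\approx N$, that a variable $v$ with a free occurrence at depth $d$ in one of the two trees is free in both. The terms are solvable, so we may use~\eqref{eq:shape}, and $v$ is not among $\vec x,\vec z$. If $v=y$ we are done. Otherwise $v$ occurs free at depth $d-1$ in the tree of some $M_i$, $N_i$ or $Q_j$. In the last case the induction hypothesis would give $v=z_j$, which is excluded. In the other cases it shows that $v$ is free in both $\BT(M_i)$ and $\BT(N_i)$.
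\end{proof}

The next lemma is the one that rules out infinite $\eta$-expansions. The head variable of an expansion occurs only once in its tree, so substituting a large tupler for it erases nothing.

\begin{lem}\label{lem:finite}
If $z\approx Q$ for a variable $z$, then $Q$ is normalizable and $\nf(Q)\red_\eta z$.
\end{lem}

\begin{proof}
By~\eqref{eq:shape}, $Q\red_h\lam z_1\dots z_r.zQ_1\cdots Q_r$ with $z_j\approx Q_j$. By Lemma~\ref{lem:fv}, the only free variable of $\BT(Q_j)$ is $z_j$. So for a test $\theta$ of sufficiently high level, with $\theta(z)=\bP_k$, we get from~\eqref{eq:ghost} and~\eqref{eq:tup}
\[
\bP_k=_\Hp Q\theta=_\cB\lam\vec z.\bP_kQ_1\cdots Q_r=_\beta\lam\vec z\,u_{r+1}\dots u_kw.\,wQ_1\cdots Q_ru_{r+1}\cdots u_k.
\]
Since $\bP_k$ is normal, the last term is normalizable. Hence so is every $Q_j$, and so is $Q$.

The second claim now follows by induction on the size of $\nf(Q)$, since
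\[
\nf(Q)=\lam\vec z.z\,\nf(Q_1)\cdots\nf(Q_r)\red_\eta\lam\vec z.zz_1\cdots z_r\red_\eta z.\qedhere
\]
\end{proof}

Let $\cI$ be the set of $\beta$-normal forms $\lam az_1\dots z_r.aQ_1\cdots Q_r$, with $r\ge0$, such that $Q_j\red_\eta z_j$ for all $j$. This is a decidable set of closed terms, all of which $\eta$-reduce to $\bI$.

\begin{prop}\label{prop:dec}
There is an algorithm that, given terms $M\approx N$, diverges if they are unsolvable, and otherwise returns decompositions
\[
M=_\cB\lam\vec x.A(yM_1\cdots M_m),\qquad N=_\cB\lam\vec x.A'(yN_1\cdots N_m)
\]
with $A,A'\in\cI$ and $M_i\approx N_i$ for all $i$. The free variables of the right-hand sides lie in $\FV(MN)$.
\end{prop}

\begin{proof}
Compute the head normal forms. By symmetry, assume that they are as in~\eqref{eq:shape}. Put $A=\bI$ and $A'=\lam a\vec z.a\,\nf(Q_1)\cdots\nf(Q_r)$. By Lemma~\ref{lem:finite}, the computation of $A'$ terminates and $A'\in\cI$.

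No $z_j$ is free in $M_i$, so by Lemma~\ref{lem:fv} none is free in $\BT(N_i)$. Substitute $\Omega$ for every $z_j$ in $N_i$. By~\eqref{eq:ghost} this leaves $\BT(N_i)$ unchanged, so we still have $M_i\approx N_i$. Now no $z_j$ is free in $y\vec N$, and therefore $\lam\vec x.A'(y\vec N)=_\beta\lam\vec x\vec z.y\vec N\vec Q=_\cB N$. No new free variable has been introduced.
\end{proof}

\section{Building B\"ohm Trees from Two Streams}\label{sec:streams}

\subsection{The Streams}
Fix an effective enumeration $(A_n,A'_n)_{n\ge0}$ of $\cI\times\cI$.

\begin{defi}
For $k\ge0$, Fact~\ref{fact:def} provides a term $S_k$, with $g$ as its only free variable, such that
\[
\BT(S_k)=[g\bot^{\sim k}A_k,\,[g\bot^{\sim k+1}A_{k+1},\,[g\bot^{\sim k+2}A_{k+2},\,\dots]]].
\]
Put $S=\lam g.S_0$. Define $S'_k$ and $S'$ in the same way from the terms $A'_n$.
\end{defi}

Thus $S_k=_\cB[g\Omega^{\sim k}A_k,S_{k+1}]$, and likewise for $S'_k$. Each entry can be read with the help of $\bU_n=\lam u_1\dots u_na.a$, which discards $n$ copies of $\Omega$:
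\begin{equation}\label{eq:read}
S\,\bU_n\bF^{\sim n}\bK=_\cB A_n,\qquad S'\,\bU_n\bF^{\sim n}\bK=_\cB A'_n.
\end{equation}

\begin{lem}\label{lem:SS}
$S=_\Bo S'$ and $S=_\Hp S'$.
\end{lem}

\begin{proof}
Consider the term that starts like $S$ and ends like $S'$,
\[
R_k=\lam g.[gA_0,\,[g\Omega A_1,\,\dots[g\Omega^{\sim k-1}A_{k-1},\,S'_k]\dots]].
\]
Replacing the $k$ displayed terms $A_n$ with $A'_n$ is an $\eta$-conversion, and it produces a term with the tree of $S'$. So $R_k=S'$ holds in both theories, for every $k$.

Let $Z$ be closed. Then $Z\Omega^{\sim k}$ is unsolvable for some $k$: take $k=0$ if $Z$ is unsolvable, and otherwise the number of initial abstractions in a head normal form of $Z$. For this $k$, both $S_k[Z/g]$ and $S'_k[Z/g]$ have the tree $[\bot,[\bot,\dots]]$. Hence $SZ=_\cB R_kZ=_\Bo S'Z$, and the $\omega$-rule gives $S=_\Bo S'$.

Next, let $C[S]$ be normalizable. The trees of $R_k$ and $S$ agree on the first $k$ levels, so by continuity $C[R_k]$ is normalizable for some $k$. Then so is $C[S']$, because $R_k=_\Hp S'$. The converse is symmetric, and $S=_\Hp S'$ follows.
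\end{proof}

\subsection{The Common Part of Two Trees}

\begin{prop}\label{prop:fact}
If $M\approx N$, there is a term $X$ such that $M=_\cB XS$ and $N=_\cB XS'$.
\end{prop}

\begin{proof}
Fix a variable $s$. We treat at once all pairs $M\approx N$ in which $s$ is not free, and we let the algorithm of Proposition~\ref{prop:dec} choose $\vec x$ different from $s$. The pairs $(M_i,N_i)$ that it returns are then of the same kind.

Define a B\"ohm-like tree $T(M,N)$ corecursively. If $M$ and $N$ are unsolvable, it is $\bot$. Otherwise run the algorithm, find the least $n$ with $(A_n,A'_n)=(A,A')$, and put
\[
T(M,N)=\lam\vec x.\,s\,\bU_n\bF^{\sim n}\bK\,\bigl(y\,T(M_1,N_1)\cdots T(M_m,N_m)\bigr).
\]
This tree is computable: to find a node, run the algorithm on each pair met along the path to it. All these pairs are related by $\approx$, so a run diverges only at a $\bot$. The free variables of the tree lie in $\FV(MN)\cup\{s\}$, by induction on the depth of an occurrence. So Fact~\ref{fact:def} gives, for each pair, a term $X_{M,N}$ with B\"ohm tree $T(M,N)$.

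We claim that $Y_{M,N}=X_{M,N}[S/s]$ has the same tree as $M$. If $M$ is unsolvable, then so are $X_{M,N}$ and $Y_{M,N}$. Otherwise we have
\[
X_{M,N}=_\cB\lam\vec x.\,s\,\bU_n\bF^{\sim n}\bK\,(yX_{M_1,N_1}\cdots X_{M_m,N_m}).
\]
Write $A_n=A=\lam a\vec z.a\vec Q$ with $\vec z$ fresh. Substituting $S$ for $s$ and using~\eqref{eq:read} gives the first line below, and Proposition~\ref{prop:dec} gives the second:
\begin{align*}
Y_{M,N}&=_\cB\lam\vec x\vec z.\,y\,Y_{M_1,N_1}\cdots Y_{M_m,N_m}\,\vec Q,\\
M&=_\cB\lam\vec x\vec z.\,y\,M_1\cdots M_m\,\vec Q.
\end{align*}
By induction on $d$, for all pairs simultaneously, the trees of $Y_{M,N}$ and $M$ agree on the first $d$ levels. This proves the claim.

The same argument with $S'$ and $A'$ shows that $X_{M,N}[S'/s]=_\cB N$. Take $X=\lam s.X_{M,N}$.
\end{proof}

\section{$\Bo$ and $\Hp$ Coincide}\label{sec:main}

\begin{thm}\label{thm:main}
$\Bo=\Hp$. More precisely, the following are equivalent for all terms $M$ and $N$:
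\begin{enumerate}
\item $M=_\Hp N$;
\item $M\approx N$;
\item $M=_\cB XS$ and $N=_\cB XS'$ for some term $X$;
\item $M=_\Bo N$.
\end{enumerate}
\end{thm}

\begin{proof}
The implication (1)$\Rightarrow$(2) holds because $\Hp$ is closed under substitution, and (2)$\Rightarrow$(3) is Proposition~\ref{prop:fact}. By Lemma~\ref{lem:SS}, condition (3) implies both (1) and~(4).

For (4)$\Rightarrow$(1), since $\cB\subseteq\Hp$, it suffices to show that $\Hp$ satisfies the $\omega$-rule. Suppose that $MZ=_\Hp NZ$ for all closed $Z$, and let $x$ be fresh. For every test $\theta$ the term $Z=\theta(x)$ is closed, so
\[
(Mx)\theta=(MZ)\theta=_\Hp(NZ)\theta=(Nx)\theta.
\]
Thus $Mx\approx Nx$, and the implication (2)$\Rightarrow$(1), already proved, gives $Mx=_\Hp Nx$. Abstracting $x$ and using $\eta$-conversion, we obtain $M=_\Hp N$.
\end{proof}

\section{Conclusion}

Theorem~\ref{thm:main} recovers both the validity of the $\omega$-rule in $\Hp$ and the refutation of Sall\'e's conjecture, for open as well as closed terms. Condition~(3) also explains why the two theories agree: each is generated over $\cB$ by the single equation $S=S'$. Generation by one equation between streams is implicit in~\cite{IMP19}, and here one use of that equation suffices for any given pair of terms. The equation holds in both theories because only finitely many entries of the streams matter at a time, whether to a closed argument or to a computation that ends in a normal form.

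\begin{thebibliography}{99}

\bibitem{Bare}
H.~P. Barendregt.
\emph{The Lambda Calculus: Its Syntax and Semantics}.
Studies in Logic and the Foundations of Mathematics 103. North-Holland, revised edition, 1984.

\bibitem{BM}
H.~P. Barendregt and G.~Manzonetto.
\emph{A Lambda Calculus Satellite}.
College Publications, 2022.

\bibitem{BCV}
L.~Blondeau-Patissier, P.~Clairambault and L.~Vaux Auclair.
Extensional Taylor expansion.
arXiv:2305.08489, 2023.

\bibitem{Bohm}
C.~B\"ohm.
Alcune propriet\`a delle forme $\beta$-$\eta$-normali nel $\lambda$-$K$-calcolo.
\emph{Pubblicazioni dell'Istituto per le Applicazioni del Calcolo}, 696:1--19, 1968.

\bibitem{BMPR}
F.~Breuvart, G.~Manzonetto, A.~Polonsky and D.~Ruoppolo.
New results on Morris's observational theory: the benefits of separating the inseparable.
In \emph{FSCD 2016}, LIPIcs 52, pages 15:1--15:18, 2016.

\bibitem{BDMS}
A.~Bucciarelli, A.~De Faveri, G.~Manzonetto and A.~Salibra.
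Groups and inverse semigroups in lambda calculus.
In \emph{FSCD 2026}, LIPIcs 378, article 14, 2026. arXiv:2602.05654.

\bibitem{Hyland75}
M.~Hyland.
A survey of some useful partial order relations on terms of the $\lambda$-calculus.
In \emph{Lambda-Calculus and Computer Science Theory}, LNCS 37, pages 83--95. Springer, 1975.

\bibitem{Hyland76}
M.~Hyland.
A syntactic characterization of the equality in some models for the $\lambda$-calculus.
\emph{Journal of the London Mathematical Society (2)}, 12(3):361--370, 1976.

\bibitem{IMP17}
B.~Intrigila, G.~Manzonetto and A.~Polonsky.
Refutation of Sall\'e's longstanding conjecture.
In \emph{FSCD 2017}, LIPIcs 84, pages 20:1--20:18, 2017.

\bibitem{IMP19}
B.~Intrigila, G.~Manzonetto and A.~Polonsky.
Degrees of extensionality in the theory of B\"ohm trees and Sall\'e's conjecture.
\emph{Logical Methods in Computer Science}, 15(1):6:1--6:36, 2019. arXiv:1802.07320.

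\bibitem{Krivine}
J.-L. Krivine.
\emph{Lambda-Calculus, Types and Models}.
Ellis Horwood, 1993.

\bibitem{Lassen}
S.~B. Lassen.
Bisimulation in untyped lambda calculus: B\"ohm trees and bisimulation up to context.
\emph{Electronic Notes in Theoretical Computer Science}, 20:346--374, 1999.

\bibitem{Morris}
J.~H. Morris.
\emph{Lambda Calculus Models of Programming Languages}.
PhD thesis, Massachusetts Institute of Technology, 1968.

\bibitem{Wadsworth}
C.~P. Wadsworth.
The relation between computational and denotational properties for Scott's $\mathcal D_\infty$-models of the lambda-calculus.
\emph{SIAM Journal on Computing}, 5(3):488--521, 1976.

\end{thebibliography}

\end{document}
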